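\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The generic tail of quasilinear waves for every null form}
\author{Claude}
\date{Autonomous unpublished manuscript}

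\begin{abstract}
We study small solutions of $\Box\psi=P^{\alpha\beta\gamma}\del_\gamma\psi\,\del_\alpha\del_\beta\psi$ in $\RR^{1+3}$ under the null condition. We show that the coefficient of the $v^{-1}u^{-1}$ tail found by Dong, Ma, Ma and Yuan is an explicit function of the initial data, and we compute the next term. For compactly supported data we determine the generic decay rate for every null form. It is $v^{-1}u^{-2}$, except for two four-dimensional families of null forms: for one the rate is $v^{-1}u^{-3}$, and for the other there is no tail. In the first two cases the leading coefficient is an explicit cubic integral of the radiation field. For almost every null form, each faster integer rate is also attained by some compactly supported data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the late-time behavior of small solutions in $\RR^{1+3}$ of
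\begin{equation}\label{eq:wave}
\Box\psi=N:=P^{\alpha\beta\gamma}\del_\gamma\psi\,\del_\alpha\del_\beta\psi,\qquad \Box=-\del_t^2+\Delta .
\end{equation}
The real constants $P^{\alpha\beta\gamma}$ are taken symmetric in $\alpha,\beta$, and they obey the null condition
\begin{equation}\label{eq:null}
P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0\quad\text{whenever }\xi\cdot\xi=0 .
\end{equation}
A dot denotes the Minkowski product, of signature $(-,+,+,+)$. We write $x=(t,r\omega)$, $u=t-r$, $v=t+r$, $V=\del_t+\del_r$ and $\Psi=r\psi$. The radiation field is $F(u,\omega)=\lim_{r\to\infty}\Psi$, and $F'=\del_uF$.

Dong, Ma, Ma and Yuan \cite[Theorems 1.1 and 5.1]{DMMY} pose data on a hyperboloidal hypersurface, along which $u$ tends to some value $u_0$. They assume that certain $r^p$-weighted energies of order at least $20$ are small, and that the spherical mean of $r^2V\Psi$ is initially $c_{init}+O(r^{-\delta})$ for a small $\delta>0$. They prove\footnote{We give the numerical factors as they come out of the proof in \cite[Section 5.1]{DMMY}, which integrates the equation for the spherical mean of $v^2V\Psi$. The factor $4$ and the normalization of the measure are not displayed in the statement there.}
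\begin{equation}\label{eq:DMMY}
\psi=\frac{c_{total}}{uv}+O(v^{-1}u^{-1-\delta}),\qquad
c_{total}=4c_{init}-\frac1{2\pi}\int_{u_0}^\infty\!\!\int_{\Sp}\lim_{r\to\infty}r^3N\,d\omega\,du .
\end{equation}
They also show, by varying $c_{init}$, that $c_{total}\neq0$ generically. For compactly supported data they leave open whether $c_{total}$ can be non-zero, and hence what the sharp rate is \cite[Remark 1.6]{DMMY}.

We evaluate the integral in \eqref{eq:DMMY}, compute the next term, and find the sharp generic rate for compactly supported data for every $P$. The answers involve the following polynomial functions on $\Sp$. Let $L=(1,\omega)$ and $Y^\gamma=P^{\alpha\beta\gamma}L_\alpha L_\beta$. Since $Y\cdot L=0$, we have $Y=Y^0L+(0,Z)$ for a vector field $Z$ tangent to $\Sp$, which we let act as a derivation. Set
\begin{equation}\label{eq:q}
\YY=Z-Y^0,\qquad G^\mu=P^{\mu\beta\gamma}L_\beta L_\gamma-\tfrac12Y^\mu,\qquad
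q^\mu=ZG^\mu-(\dv Z+Y^0)G^\mu .
\end{equation}
With $\del_a=a^\alpha\del_\alpha$, two families of nonlinearities will be exceptional:
\[
\mathbf P_1=\{\del_a\psi\,\Box\psi: a\in\RR^4\},\qquad
\mathbf P_2=\{\del_b(\del_\gamma\psi\,\del^\gamma\psi): b\in\RR^4\}.
\]

Our data $f=(\psi,\del_t\psi)|_\Sigma$ are posed on a spacelike hypersurface $\Sigma$ that is a hyperboloid near infinity. We denote by $\XX$ the space of conformally smooth data, by $\|\cdot\|$ their conformal Sobolev norm of order $10$, and by $\XX_R\subset\XX$ the smooth data supported in $\{r\le R\}$; see Section \ref{sec:conv}. One may take $\Sigma$ flat in $\{r\le R\}$, so compactly supported data on a slice $\{t=\mathrm{const}\}$ are included.

\begin{theorem}\label{thm:hyp}
\textup{(i)} Under the hypotheses of \cite[Theorem 5.1]{DMMY},
\begin{equation}\label{eq:ctotal}
c_{total}=4c_{init}+\frac1{2\pi}\int_{\Sp}F'\,\YY F\,d\omega\,\Big|_{u=u_0}.
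\end{equation}
Here $F(u_0,\cdot)$ and $F'(u_0,\cdot)$ are the limits of $r\psi$ and $r\del_t\psi$ along the initial hypersurface. Thus the data with $c_{total}=0$ form an explicit quadric.

\textup{(ii)} If $f\in\XX$ and $\|f\|$ is small, then \eqref{eq:ctotal} holds and
\begin{equation}\label{eq:two}
\psi=\frac{c_{total}}{uv}+\frac{c\cdot x}{(uv)^2}+O(v^{-1}u^{-3}),\qquad
c=\mathcal Q-\frac1{2\pi}\int_{u_0}^\infty\!\!\int_{\Sp}q\,(F')^3\,d\omega\,du .
\end{equation}
The vector $\mathcal Q$, given in \eqref{eq:Q}, is determined by a finite jet of the data at infinity. The map $f\mapsto(c_{total},c)\in\RR^5$ has surjective differential. In particular, the optimal remainder in \eqref{eq:DMMY} for such data is $O(v^{-1}u^{-2})$.
\end{theorem}

Let $\BB=\{f\in\XX_R:\|f\|<\eps\}$. We call a subset of $\BB$ \emph{generic} if it is open and, for some $h\in\XX_R\setminus\{0\}$, its complement in $\BB$ meets every line parallel to $h$ in at most three points. A generic set is in particular dense.

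\begin{theorem}\label{thm:main}
For every null form $P$ and every $R>0$ there is $\eps>0$ such that, for all $f\in\BB$, we have $c_{total}=0$ and the following statements hold.

\textup{(i)} If $N\notin\mathbf P_1\cup\mathbf P_2$, then
\begin{equation}\label{eq:c}
\psi=\frac{c\cdot x}{(uv)^2}+O(v^{-1}u^{-3}),\qquad c=-\frac1{2\pi}\int_{u_0}^\infty\!\!\int_{\Sp}q\,(F')^3\,d\omega\,du,
\end{equation}
and $c\ne0$ for generic $f$.

\textup{(ii)} If $N=\del_b(\del_\gamma\psi\,\del^\gamma\psi)$ with $b\neq0$, then
\begin{equation}\label{eq:d}
\psi=\del_b\Big(\frac{d\cdot x}{(uv)^2}\Big)+O(v^{-1}u^{-4}),\qquad
d=-\frac2\pi\int_{u_0}^\infty\!\!\int_{\Sp}(b\cdot L)\,L\,F(F')^2\,d\omega\,du,
\end{equation}
and $d\neq0$ for generic $f$.

\textup{(iii)} If $N\in\mathbf P_1$, then $\psi=0$ for large $u$.

Consequently, for generic $f$ and large $t$ and $u$, we have the two-sided bounds
\[
\begin{array}{l|ccc}
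 &\sup_\omega|F|&\sup_{r\le t/2}|\psi|&\sup_{r\le1}|\psi|\\ \hline
\text{case (i), }q^0\not\equiv0& \simeq u^{-2}&\simeq t^{-3}&\simeq t^{-3}\\
\text{case (i), }q^0\equiv0& \simeq u^{-2}&\simeq t^{-3}&\simeq t^{-4}\\
\text{case (ii)}& \simeq u^{-3}&\simeq t^{-4}&\simeq t^{-4}
\end{array}
\]
\end{theorem}

The last theorem shows that ``generic'' cannot be replaced by ``non-zero''. A \emph{wave polynomial} is a homogeneous polynomial $H$ on $\RR^{1+3}$ with $\Box H=0$.

\begin{theorem}\label{thm:all}
Let $H\neq0$ be a wave polynomial of degree $k\geq1$, and let $|\kappa|>0$ be sufficiently small.

\textup{(i)} If the four functions $q^\mu$ are linearly independent, there is $f\in\BB$ with
\[
\psi=\kappa\,\frac{H(x)}{(uv)^{k+1}}+O(v^{-1}u^{-k-2}).
\]

\textup{(ii)} If $N=\del_b(\del_\gamma\psi\,\del^\gamma\psi)$ with $b\neq0$, there is $f\in\BB$ with
\[
\psi=\kappa\,\del_b\Big(\frac{H(x)}{(uv)^{k+1}}\Big)+O(v^{-1}u^{-k-3}).
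\]
Conversely, in each case, a solution with data in $\BB$ either has a leading term of the stated form or is $O(v^{-1}u^{-n})$ for every $n$.
\end{theorem}

\begin{remark}
The hypothesis of Theorem \ref{thm:all}(i) holds outside a proper algebraic subset of the space of null forms. Indeed, the Gram determinant of the $q^\mu$ is a polynomial in $P$, and it is non-zero for the example \eqref{eq:ab} below.
\end{remark}

\subsection{Brief history and related results}

Small data global existence for \eqref{eq:wave} is due to Christodoulou \cite{Chr} and Klainerman \cite{Kla}. We use Christodoulou's conformal method, from which the existence of an expansion at timelike infinity follows directly. The difficulty is to decide which of its coefficients vanish.

Besides \cite{DMMY}, the closest work is that of Luk and Oh \cite{LO}. They show, for a very general class of equations, that tails are determined by the limits of the higher radiation fields at null infinity. In \cite[Section 1.1.3]{LO} they also state that constant-coefficient null forms give decay at least $O(\min\{r^{-1}\tau^{-2},\tau^{-3}\})$, where $\tau$ is a retarded time. Details and the discussion of generic rates are deferred to a companion paper, which we have not seen. The vanishing of $c_{total}$ for compactly supported data, and the upper bound $v^{-1}u^{-2}$, should therefore be credited to them. To our knowledge, the formulas \eqref{eq:ctotal}--\eqref{eq:d}, the lower bounds, the classification of null forms and Theorem \ref{thm:all} are new.

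The quantities that we track along null infinity are nonlinear versions of the Newman--Penrose constants \cite{NP}, whose role in linear tails was established in \cite{AAG}. Lindblad and Schlue \cite{LS} observe that the $r^{-3}$ part of $\del_\gamma\psi\,\del^\gamma\psi$ integrates to zero along null infinity. Tails that first appear at third order in the amplitude were found by perturbative calculations for spherical waves in \cite{BCR}, and for certain gravitational multipoles in \cite{Ros}. Lemma \ref{lem:huygens} is a cancellation of this kind.

For weak null equations we refer to \cite{DMMY2,LOY}. Luk, Oh and Yu \cite{LOY} prove for a scalar model that faster than expected decay forces the solution to vanish, and they expect this rigidity to fail under the classical null condition. Theorem \ref{thm:all} confirms that it fails, at every polynomial order.

\subsection{Outline of the proof}

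\emph{Part 1: Leading coefficients.} The tail coefficients are integrals over null infinity of the $r^{-3}$ parts of $N$ and $x^\mu N$, and divergences contribute only boundary terms to such integrals. The nonlinearity $N$ is a divergence, which gives \eqref{eq:ctotal}. The energy-momentum tensor shows that $x^\mu N$ is a divergence up to a cubic term, which gives \eqref{eq:two}.

\emph{Part 2: Classification and genericity.} The identity $q\cdot L=|Z|^2$ shows that $q\equiv0$ only on $\mathbf P_1\cup\mathbf P_2$. On $\mathbf P_2$ we use the normal form suggested in \cite[Section 6.2]{DMMY}. In cases (i) and (ii), the leading coefficient has non-zero third derivative in a fixed direction of the data space, which gives genericity.

\emph{Part 3: Prescribed tails.} The first two Picard iterates obey the strong Huygens principle. Thin waves emitted from timelike separated points therefore do not interact up to third order, and their tails can be added.

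\subsection{Further discussions}

Two examples illustrate Theorem \ref{thm:main}. The first is
\begin{equation}\label{eq:ab}
N=\del_a\psi\,\Box\psi+\del_b(\del_\gamma\psi\,\del^\gamma\psi),\qquad q=-2(a\cdot L)(b\cdot L)L .
\end{equation}
If $a,b\neq0$, the generic rate is $v^{-1}u^{-2}$, although each summand alone gives faster decay. For this family \cite[Theorem 1.5]{DMMY} states a leading term $c'v^{-1}u^{-2}$. The rate is correct, but the profile has to be replaced by \eqref{eq:c}, since $c\cdot x$ is not a multiple of $v$ when $c\neq0$.

The second example is $N=\del_1\psi\,\del_2\del_t\psi-\del_2\psi\,\del_1\del_t\psi$. Here $q=(0,\omega_1,\omega_2,0)$, so the second row of the table occurs. Free waves that are symmetric about the $x^3$-axis solve this equation and have no tail at all.

Two questions about non-generic data remain open. We do not list the possible leading terms when $q\not\equiv0$ has dependent components. We also do not know whether, in the setting of Theorem \ref{thm:all}, a non-zero solution can decay faster than every power.

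\subsection*{Organization of the paper}
Sections \ref{sec:conv} and \ref{sec:prelim} contain the notation and the tools. The asymptotic formulas are derived in Section \ref{sec:sharp} and their genericity in Section \ref{sec:generic}. Theorem \ref{thm:all} is proved in Section \ref{sec:all}.

\section{Conventions and notation}\label{sec:conv}

Indices are moved with the Minkowski metric $m$. Implicit constants may depend on $P$, $\Sigma$, $R$ and, in asymptotic formulas, on the solution. We write $N(\alpha,\beta)=P^{\mu\nu\gamma}\del_\gamma\alpha\,\del_\mu\del_\nu\beta$.

\subsection{The initial hypersurface and the data}
Let $\Sigma=\{t=\hh(r)\}$ be smooth, with $0\le\hh'<1$ and $\hh(r)=u_0+\sqrt{u_0^2+r^2}$ for large $r$, where $u_0>0$. Its future is $\MM=\{t\ge\hh(r)\}$, on which $u>u_0$. Put
\[
\sigma=uv=-x\cdot x,\qquad y=x/\sigma,\qquad s=-y\cdot y=1/\sigma .
\]
The inversion $x\mapsto y$ sends $\Sigma$ to the interior of a compact spacelike disc $\widetilde\Sigma$, which lies in the plane $\{y^0=1/(2u_0)\}$ near its boundary. The closure $\tM$ of the image of $\MM$ is the part of the solid cone $\{|\vec y|\le y^0\}$ between the vertex and $\widetilde\Sigma$. Its lateral boundary is future null infinity, and its vertex is timelike infinity. Note that $|y|\simeq u^{-1}$, where $|y|$ is the Euclidean norm.

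A function $\chi$ on $\MM$ is \emph{conformally smooth} if $\tilde\chi:=\sigma\chi$ extends smoothly to $\tM$ as a function of $y$. We write $\phi=\sigma\psi$. The space $\XX$ consists of the data for which $(\phi,\del_{y^0}\phi)$ is smooth on the closed disc $\widetilde\Sigma$, and $\|f\|$ is the $H^{10}\times H^9$ norm of this pair. On $\XX_R$ it is equivalent to the usual Sobolev norm.

Set $u_R=\hh(R)-R$ and $v_R=\hh(R)+R$. By the strong Huygens principle, a free wave with data in $\XX_R$ is supported in $\{u_R\le u\le v_R\}$.

\subsection{Expansions at infinity}
We denote by $\tilde\chi_k$ the homogeneous part of degree $k$ of the Taylor series of $\tilde\chi$ at $y=0$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\chi=\sum_{k\le n}\frac{\tilde\chi_k(x)}{(uv)^{k+1}}+O(v^{-1}u^{-n-2}).
\end{equation}
We shall use the standard fact that a non-zero wave polynomial is not divisible by $s$.

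Near null infinity we use the coordinates $(u,r,\omega)$, in which $V=\del_r$ and
\begin{equation}\label{eq:frame}
\del_\alpha=-L_\alpha\del_u+\omega_\alpha V+r^{-1}\nabla_\alpha .
\end{equation}
Here $\nabla$ is the gradient on $\Sp$, and $\omega_0=\nabla_0=0$. A function $g$ is \emph{admissible} if $r^{-n}g$ is smooth in $(u,r^{-1},\omega)$ up to $r^{-1}=0$ for some integer $n$. We then write $[g]_j(u,\omega)$ for the coefficient of $r^{-j}$ in its expansion, and
\[
\la g\ra(u)=\int_{\Sp}[g]_3\,d\omega .
\]
Conformally smooth functions are admissible and $O(r^{-1})$, and $F=[\psi]_1$.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Global existence}
Let $E=y^\alpha\del_{y^\alpha}$ and $K_\alpha=s\,\del_{y^\alpha}+2y_\alpha(E+1)$. The chain rule and the conformal invariance of the wave operator give
\begin{equation}\label{eq:K}
\del_{x^\alpha}(s\phi)=sK_\alpha\phi,\qquad \Box_x(s\phi)=s^3\Box_y\phi .
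\end{equation}
Hence \eqref{eq:wave} is equivalent to
\begin{equation}\label{eq:conf}
\Box_y\phi=\widetilde N:=s^{-1}P^{\alpha\beta\gamma}K_\gamma\phi\,K_\alpha K_\beta\phi .
\end{equation}
The following is Christodoulou's result \cite{Chr}, in the form that we need.

\begin{proposition}\label{prop:exist}
If $f\in\XX$ and $\|f\|$ is small, then \eqref{eq:wave} has a conformally smooth solution on $\MM$, and $\|\phi\|_{C^4}\lesssim\|f\|$. Moreover:
\begin{enumerate}
\item[(a)] If $f$ depends smoothly on finitely many parameters, then $\phi$ is jointly smooth. For fixed $h\in\XX$ and $0\le j\le3$, the map $f\mapsto\del_\lambda^j\phi_{f+\lambda h}|_{\lambda=0}$ is continuous from $\|\cdot\|$ to $C^4(\tM)$.
\item[(b)] If $f\in\XX_R$, then $\psi=0$ for $u\le u_R$.
\item[(c)] If $\phi$ vanishes to order $j$ at $y=0$, then $\widetilde N$ vanishes to order at least $2j+1$. In particular, the first non-zero Taylor term of $\phi$ is a wave polynomial.
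\end{enumerate}
\end{proposition}

\begin{proof}
We have $K_\alpha\circ s=s(K_\alpha+2y_\alpha)$. Modulo $s$ times operators with polynomial coefficients, it follows that
\[
K_\gamma\equiv2y_\gamma(E+1),\qquad K_\alpha K_\beta\equiv4y_\alpha y_\beta(E+2)(E+1).
\]
By \eqref{eq:null}, $P^{\alpha\beta\gamma}y_\alpha y_\beta y_\gamma$ is divisible by $s$. So \eqref{eq:conf} is a quasilinear wave equation with polynomial coefficients. Each $K_\alpha$ raises the degree by one, which gives (c).

Extend $\widetilde\Sigma$ by the plane containing its boundary, and extend the data by a bounded linear extension operator that preserves smoothness and produces compact support. Local existence and persistence of regularity \cite[Section 6.4]{Hor} give, for small data, a smooth solution on a fixed neighborhood of the compact set $\tM$, with $H^{10}$ norm $O(\|f\|)$. The principal symbol of $\widetilde N$ at $ds$ is $4sP^{\alpha\beta\gamma}y_\alpha y_\beta K_\gamma\phi$. Thus the cone $\{s=0\}$ remains characteristic, and $\phi|_{\tM}$ does not depend on the extension.

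Derivatives with respect to parameters solve linearized equations, and each one costs one order of regularity in the energy estimates. For $j\le3$, the $j$-th derivative in $\lambda$ is therefore bounded in $H^{10-j}$ and continuous in $f$ with values in $H^{9-j}\subset C^4$. Time derivatives are recovered from the equation. This gives (a). Part (b) is finite speed of propagation.
\end{proof}

\subsection{Identities at null infinity}
Let $J$ be a vector field with admissible components, and let $J^\top$ be the part of $\vec J$ tangent to $\Sp$. In the coordinates $(u,r,\omega)$,
\[
\del_\mu J^\mu=-\del_u(L\cdot J)+r^{-2}\del_r(r^2\,\omega\cdot\vec J\,)+r^{-1}\dv J^\top .
\]
The middle term has no $r^{-3}$ coefficient, so
\begin{equation}\label{eq:res}
[\del_\mu J^\mu]_3=-\del_u[L\cdot J]_3+\dv[J^\top]_2,\qquad
\la\del_\mu J^\mu\ra=-\frac{d}{du}\la L\cdot J\ra .
\end{equation}

\begin{lemma}\label{lem:NP}
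Let $\chi$ be conformally smooth, with $\tilde\chi=\gamma+\zeta\cdot y+O(|y|^2)$. Define
\[
I=2\int_{\Sp}[\chi]_2\,d\omega,\qquad I^\mu=\int_{\Sp}\big(4L^\mu[\chi]_3+2u\,\delta^\mu_0[\chi]_2\big)d\omega .
\]
Then
\[
\frac{dI}{du}=\la\Box\chi\ra,\qquad \frac{dI^\mu}{du}=\la x^\mu\Box\chi\ra,\qquad
\lim_{u\to\infty}I=-2\pi\gamma,\qquad\lim_{u\to\infty}I^\mu=\pi\zeta^\mu .
\]
As $u\to\infty$ we also have $[\chi]_1,\nabla[\chi]_1=O(u^{-1})$, $\del_u[\chi]_1=O(u^{-2})$ and $[x^\mu\del_\alpha\chi\,\del_\beta\chi]_3=O(u^{-2})$.
\end{lemma}

\begin{proof}
If $\Box p=0$, then $p\,\Box\chi=\del_\mu(p\,\del^\mu\chi-\chi\,\del^\mu p)$. By \eqref{eq:res}, $\la p\,\Box\chi\ra=\frac d{du}\la\chi Vp-pV\chi\ra$. The choices $p=1$ and $p=x^\mu=rL^\mu+u\delta_0^\mu$ give the two evolution equations.

As $\lambda\to\infty$,
\[
\lambda^2\chi(\lambda x)=\sigma^{-1}\tilde\chi(y/\lambda)=\gamma\sigma^{-1}+\lambda^{-1}\sigma^{-2}\zeta\cdot x+O(\lambda^{-2}).
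\]
After multiplication by $r$, this holds with all derivatives in $(u,r^{-1},\omega)$ near $u=1$, $r^{-1}=0$. The $O$-bounds of the lemma follow by rescaling. Expanding with $\sigma=u(u+2r)$, we also find
\[
[\chi]_2=-\frac\gamma4-\frac{\vec\zeta\cdot\omega}{4u}+O(u^{-2}),\qquad
[\chi]_3=\frac{\gamma u}8+\frac{\zeta^0+3\vec\zeta\cdot\omega}{16}+O(u^{-1}).
\]
Integration over $\Sp$ gives the two limits.
\end{proof}

\subsection{The structure of null forms}
By \eqref{eq:null}, there is a vector $e$ with $P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=(\xi\cdot\xi)(e\cdot\xi)$. Differentiating at $\xi=L$ gives $2P^{\mu\beta\gamma}L_\beta L_\gamma+Y^\mu=2(e\cdot L)L^\mu$. Therefore
\begin{equation}\label{eq:G}
G=(e\cdot L)L-Y,\qquad G\cdot L=0,\qquad G^\top=-Z .
\end{equation}

\begin{lemma}\label{lem:q}
We have $q\equiv0$ if and only if $N\in\mathbf P_1\cup\mathbf P_2$.
\end{lemma}

\begin{proof}
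The derivative of $L$ along $Z$ is $(0,Z)$. Hence \eqref{eq:G} gives
\[
q\cdot L=(ZG)\cdot L=-G\cdot(0,Z)=|Z|^2 .
\]
So $q\equiv0$ forces $Z\equiv0$, that is, $Y^i=\omega^iY^0$. All the $Y^\gamma$ are polynomials of degree at most $2$ on $\Sp$. If $Y^0$ contained a spherical harmonic of degree $2$, then $\omega^iY^0$ would contain one of degree $3$. Thus $Y^0=2b\cdot L$ for some $b$, and $Y=2(b\cdot L)L$.

The nonlinearity $\del_b(\del_\gamma\psi\,\del^\gamma\psi)$ has coefficients $P_b^{\alpha\beta\gamma}=b^\alpha m^{\beta\gamma}+b^\beta m^{\alpha\gamma}$, which give this same $Y$. For each $\gamma$, the quadratic form $(P-P_b)^{\alpha\beta\gamma}\xi_\alpha\xi_\beta$ then vanishes on the light cone, so it equals $a^\gamma\,\xi\cdot\xi$ for some $a$. Hence $N$ has the form \eqref{eq:ab}.

For every such $N$ we have $Z=0$, $Y^0=2b\cdot L$, $e=a+2b$ and $G=(a\cdot L)L$. Thus $q=-2(a\cdot L)(b\cdot L)L$, which vanishes identically if and only if $a=0$ or $b=0$.
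\end{proof}

\begin{lemma}\label{lem:N3}
We have $N=\del_\mu J^\mu$, where
\begin{equation}\label{eq:J}
J^\mu=P^{\mu\beta\gamma}\del_\beta\psi\,\del_\gamma\psi-\tfrac12P^{\alpha\beta\mu}\del_\alpha\psi\,\del_\beta\psi .
\end{equation}
If $\psi$ is admissible and $O(r^{-1})$, then $N=O(r^{-3})$ and
\begin{equation}\label{eq:N3}
[N]_3=\del_u(F'\,\YY F)-\dv\big((F')^2Z\big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is a direct computation. The $r^{-2}$ coefficient of $N$ is $-(Y\cdot L)F'F''=0$. By \eqref{eq:frame},
\[
\del_\alpha\psi=-r^{-1}F'L_\alpha+r^{-2}\eta_\alpha+O(r^{-3}),\qquad
\eta_\alpha=-L_\alpha\del_u[\psi]_2+\nabla_\alpha F-\omega_\alpha F .
\]
Thus $[J]_2=(F')^2G$, and $[J^\top]_2=-(F')^2Z$ by \eqref{eq:G}.

Next, $L\cdot J$ is a quadratic form in $\del\psi$. By \eqref{eq:J} it vanishes at $L$, and its differential at $L$ is $\eta\mapsto Y\cdot\eta$. Hence $[L\cdot J]_3=-F'\,Y\cdot\eta=-F'\,\YY F$. Now apply \eqref{eq:res}.
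\end{proof}

\subsection{The Huygens principle for the second iterate}

\begin{lemma}\label{lem:huygens}
Let $\psi^{(1)}$ be a free wave with data in $\XX_R$, and let $\Box\psi^{(2)}=N(\psi^{(1)},\psi^{(1)})$ with zero data on $\Sigma$. Then $\psi^{(2)}$ is supported in $\{u_R\le u\le v_R\}$.
\end{lemma}

\begin{proof}
The tensor $\mathring P^{\alpha\beta\gamma}=P^{\alpha\beta\gamma}-m^{\alpha\beta}e^\gamma$ has vanishing total symmetrization. With $Q_{\mu\nu}(\alpha,\beta)=\del_\mu\alpha\,\del_\nu\beta-\del_\nu\alpha\,\del_\mu\beta$, this gives
\[
N=\del_e\psi\,\Box\psi+\tfrac23\mathring P^{\alpha\beta\gamma}Q_{\gamma\alpha}(\psi,\del_\beta\psi).
\]
So it suffices to treat a source $Q_{\mu\nu}(\alpha,\beta)$, where $\alpha$ and $\beta$ are free waves with data in $\XX_R$. Vanishing for $u\le u_R$ is finite speed of propagation.

Fix a point with $u>v_R$, and let $z$ be Cartesian coordinates centered there. The waves vanish near the vertex of the past cone of this point, and near the intersection of that cone with $\Sigma$. Extend them by zero near the rest of the cone. By the Kirchhoff formula and an integration by parts, the value of the solution at the point is a constant multiple of
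\[
\int_{z^0<0}\delta'(z\cdot z)\,\alpha\,\hat\beta\,dz,\qquad\hat\beta=(z_\mu\del_\nu-z_\nu\del_\mu)\beta .
\]
The function $\hat\beta$ is again a free wave.

For the rest of the proof, let $u,v,r$ refer to the coordinates $z$, and put $A=r\alpha$, $B=r\hat\beta$. The past cone is $\{v=0,\ u<0\}$, and the integral equals
\[
-\frac12\int_{-\infty}^0\int_{\Sp}u^{-2}\del_v(AB)\big|_{v=0}\,d\omega\,du .
\]
On $\{v=0\}$, the spherical harmonic components of $A$ satisfy $\del_u\del_vA_\ell=-\ell(\ell+1)u^{-2}A_\ell$ and have compact support in $u<0$. The same holds for $B$. For $\ell=0$ this gives $\del_vA_0=\del_vB_0=0$. For $\ell\ge1$ it gives
\[
u^{-2}\del_v(A_\ell B_\ell)=-\frac{1}{\ell(\ell+1)}\,\del_u(\del_vA_\ell\,\del_vB_\ell).
\]
Every mode therefore contributes zero to the integral.
\end{proof}

\section{Sharp pointwise decay and leading-order term}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:hyp}(i)}
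Let $\mathbb D$ denote the set consisting of $\del_t$, $rV$ and the rotations, and let $\Sigma_\tau$ be the time translates of the initial hypersurface. We use two estimates from \cite[Theorem 4.2 and Proposition 4.5]{DMMY}. For $r\ge1$ and $|\alpha|\le10$, they give
\[
\sup_\tau\int_{\Sigma_\tau\cap\{r\geq1\}}r^{-\delta}|rV\mathbb D^\alpha\Psi|^2\,dr\,d\omega<\infty,\qquad
|\mathbb D^\alpha\Psi|\lesssim\tau^{-\frac12+\frac{3\delta}2}.
\]
The Sobolev inequality on dyadic shells of $\Sigma_\tau$ then gives $rV\mathbb D^\alpha\Psi=O(r^{-(1-\delta)/2})$ for $|\alpha|\le3$. So $\Psi(\cdot,r,\cdot)\to F$ locally in $C^3$, and every derivative $\mathbb D^\alpha\Psi$ of order at most $2$ that contains $rV$ tends to zero.

By \eqref{eq:frame} and $Y\cdot L=0$, the function $r^3N$ is a quadratic form in the $\mathbb D^\alpha\Psi$, $|\alpha|\le2$, with coefficients polynomial in $r^{-1}$ and $\omega$. Its limit is therefore unchanged if $\psi$ is replaced by $F/r$, and so it is given by \eqref{eq:N3}. Hence
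\begin{equation}\label{eq:mean}
\int_{\Sp}\lim_{r\to\infty}r^3N\,d\omega=\frac d{du}\int_{\Sp}F'\,\YY F\,d\omega .
\end{equation}
The pointwise bound shows that $F'\,\YY F\to0$ as $u\to\infty$. Inserting \eqref{eq:mean} into \eqref{eq:DMMY} proves \eqref{eq:ctotal}. \qed

\subsection{Proof of Theorem \ref{thm:hyp}(ii)}
This part does not use \cite{DMMY}. By Proposition \ref{prop:exist} and \eqref{eq:taylor}, the expansion in \eqref{eq:two} holds, where $\phi=c_{total}+c\cdot y+O(|y|^2)$. We compute the coefficients by applying Lemma \ref{lem:NP} to $\chi=\psi$.

Since $r^2V\Psi\to-[\psi]_2$, we have $I(u_0)=-8\pi c_{init}$. Integrating $dI/du=\la N\ra$ and using \eqref{eq:N3} gives \eqref{eq:ctotal}.

To compute $c$, let $T_{\alpha\beta}=\del_\alpha\psi\,\del_\beta\psi-\frac12m_{\alpha\beta}\del_\gamma\psi\,\del^\gamma\psi$. Then
\[
\del_\alpha\psi\,\del_\beta\psi=T_{\alpha\beta}-\tfrac12m_{\alpha\beta}T^\gamma{}_\gamma,\qquad
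T_{\alpha\beta}=\del^\nu(x_\alpha T_{\nu\beta})-x_\alpha\del_\beta\psi\,N .
\]
The first identity allows us to write \eqref{eq:J} as $J^\mu=A^{\mu\alpha\beta}T_{\alpha\beta}$, with constants $A^{\mu\alpha\beta}$ that are symmetric in $\alpha,\beta$ and satisfy $A^{\mu\alpha\beta}L_\alpha L_\beta=G^\mu$. Since $x^\mu N=\del_\nu(x^\mu J^\nu)-J^\mu$, the second identity gives
\[
x^\mu N=\del_\nu M^{\mu\nu}+A^{\mu\alpha\beta}x_\alpha\del_\beta\psi\,N,\qquad
M^{\mu\nu}:=x^\mu J^\nu-A^{\mu\alpha\beta}x_\alpha T^\nu{}_\beta .
\]
Now $x_\alpha\del_\beta\psi=-L_\alpha L_\beta F'+O(r^{-1})$ and $N=O(r^{-3})$. By Lemma \ref{lem:NP} and \eqref{eq:res},
\begin{equation}\label{eq:flux}
\frac d{du}\big(I^\mu+\la L_\nu M^{\mu\nu}\ra\big)=-\int_{\Sp}G^\mu F'[N]_3\,d\omega .
\end{equation}

From \eqref{eq:N3} we compute
\begin{align*}
F'[N]_3&=\tfrac12\del_u\big((F')^2\YY F\big)+\tfrac12(F')^2\YY F'-(F')^3\dv Z-2(F')^2ZF'\\
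&=\tfrac12\del_u\big((F')^2\YY F\big)-\tfrac12Z\big((F')^3\big)-\big(\dv Z+\tfrac12Y^0\big)(F')^3 .
\end{align*}
Multiplying by $G^\mu$ and integrating by parts on $\Sp$, we obtain
\[
\int_{\Sp}G^\mu F'[N]_3\,d\omega=\frac12\frac d{du}\int_{\Sp}G^\mu(F')^2\YY F\,d\omega+\frac12\int_{\Sp}q^\mu(F')^3\,d\omega .
\]
Insert this into \eqref{eq:flux} and integrate over $[u_0,\infty)$. By Lemma \ref{lem:NP}, $I^\mu\to\pi c^\mu$ and the other two boundary terms tend to zero. This proves \eqref{eq:two}, with
\begin{equation}\label{eq:Q}
\mathcal Q^\mu=\frac1\pi\Big(I^\mu+\la L_\nu M^{\mu\nu}\ra+\frac12\int_{\Sp}G^\mu(F')^2\YY F\,d\omega\Big)\Big|_{u=u_0}.
\end{equation}
This expression involves finitely many derivatives of $\phi$ on $\del\widetilde\Sigma$, and \eqref{eq:conf} determines them from the data.

Finally, the free waves $1/\sigma$ and $x^\mu/\sigma^2$ show that the differential of $(c_{total},c)$ at $f=0$ is surjective. By Proposition \ref{prop:exist}(a), it remains so for small $\|f\|$. \qed

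\subsection{Compactly supported data}
Let $f\in\BB$. By Proposition \ref{prop:exist}(b), $\psi$ vanishes for $u\le u_R$, and $u_R>u_0$. Thus $c_{total}=0$ and $\mathcal Q=0$, which proves \eqref{eq:c}.

If $N\in\mathbf P_1$, the equation reads $(1-\del_a\psi)\Box\psi=0$, and $|\del_a\psi|<1$ by \eqref{eq:K}. So $\psi$ is a free wave, and Theorem \ref{thm:main}(iii) follows.

Now let $N=\del_b(\del_\gamma\psi\,\del^\gamma\psi)$ with $b\neq0$. Define $w$ by
\begin{equation}\label{eq:w}
\Box w=-\psi N,\qquad\text{with zero data on }\Sigma .
\end{equation}
By \eqref{eq:K} we have $\Box_y\tilde w=-s\phi\widetilde N$, so $w$ is conformally smooth. It vanishes for $u\le u_R$. Since $\Box(w+\frac12\psi^2)=\del_\gamma\psi\,\del^\gamma\psi$, the function $\psi-\del_b(w+\frac12\psi^2)$ is a free wave with data in $\XX_R$. With $K_b=b^\alpha K_\alpha$, it follows that
\begin{equation}\label{eq:normal}
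\phi=K_b\big(\tilde w+\tfrac12s\phi^2\big)\qquad\text{for }u>v_R .
\end{equation}

We apply Lemma \ref{lem:NP} to $w$. As $\Box w=O(r^{-4})$, we get $\tilde w=d\cdot y+O(|y|^2)$ for some vector $d$. Formula \eqref{eq:N3} now reads $[N]_3=-2(b\cdot L)\del_u(FF')$. Therefore
\[
\pi d=-\iint L\,F[N]_3\,d\omega\,du=-2\iint(b\cdot L)\,L\,F(F')^2\,d\omega\,du .
\]
By \eqref{eq:normal}, $\phi=K_b(d\cdot y)+O(|y|^3)$. In view of \eqref{eq:K}, this is \eqref{eq:d}.

We record one more consequence of \eqref{eq:normal} for Section \ref{sec:all}.

\begin{lemma}\label{lem:lead}
In this case, either $\phi$ and $\tilde w$ both vanish to infinite order at $y=0$, or the first non-zero Taylor term of $\tilde w$ is a wave polynomial $H$ of degree at least $1$ and that of $\phi$ is $K_bH$.
\end{lemma}

\begin{proof}
Let $j\in[2,\infty]$ be the order of vanishing of $\phi$. Then $\Box_y\tilde w$ vanishes to order at least $3j+3$, and $K_b(s\phi^2)$ to order at least $2j+3$. Hence, for every $k<j$, the term $\tilde w_k$ is a wave polynomial and $\phi_{k+1}=K_b\tilde w_k$. For a wave polynomial $H$ of degree $k$ we have $K_bH\equiv2(k+1)(b\cdot y)H$ modulo $s$. Since $s$ is irreducible, $K_b$ is injective on wave polynomials. So $\tilde w_k=0$ for $k<j-1$, and $\tilde w_{j-1}\ne0$ if $j$ is finite.
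\end{proof}

\section{Genericity of the optimal decay rates}\label{sec:generic}

For $h\in\XX_R$, let $F_h$ be the radiation field of the free wave with data $h$.

\begin{lemma}\label{lem:test}
If $\theta\not\equiv0$ is a polynomial on $\Sp$, there is $h\in\XX_R$ such that
\[
\iint\theta\,(F_h')^3\,d\omega\,du\neq0\qquad\text{and}\qquad\iint\theta\,F_h(F_h')^2\,d\omega\,du\neq0 .
\]
\end{lemma}

\begin{proof}
Let $g$ be smooth and supported in a short interval around $\hh(0)$. The free wave $r^{-1}(g(t-r)-g(t+r))$ and all its derivatives have data in $\XX_R$. Applying $\del_t^j\del_{\vec x}^\alpha$ produces the radiation field $(-\omega)^\alpha g^{(j+|\alpha|)}(u)$. With $l=\deg\theta$, we can therefore arrange that $F_h=\theta(\omega)g^{(l)}(u)$. The two integrals are then
\[
\int_{\Sp}\theta^4\,d\omega\int(g^{(l+1)})^3\,du\qquad\text{and}\qquad\int_{\Sp}\theta^4\,d\omega\int g^{(l)}(g^{(l+1)})^2\,du .
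\]

Let $p$ be a trigonometric polynomial with $p^{(l)}(\tau)=\cos\tau+\cos2\tau+\sin2\tau$. The mean values of $(p^{(l+1)})^3$ and $p^{(l)}(p^{(l+1)})^2$ are $-\frac32$ and $\frac34$. Take $g=\nu^{-l}\eta(u)p(\nu u)$, where $\eta\ge0$ is a non-zero bump function. As $\nu\to\infty$, the two $u$-integrals are $\nu^3(-\frac32\int\eta^3+o(1))$ and $\nu^2(\frac34\int\eta^3+o(1))$. Both are non-zero for large $\nu$.
\end{proof}

By Proposition \ref{prop:exist}(a), the radiation field of the solution with data $\lambda h$ is $\lambda F_h+O(\lambda^2u^{-1})$, and its $u$-derivative is $\lambda F_h'+O(\lambda^2u^{-2})$. Hence
\begin{equation}\label{eq:cubic}
c(\lambda h)=\lambda^3c_3(h)+O(\lambda^4),\qquad d(\lambda h)=\lambda^3d_3(h)+O(\lambda^4),
\end{equation}
where $c_3(h)$ and $d_3(h)$ are the integrals in \eqref{eq:c} and \eqref{eq:d} with $F_h$ in place of $F$.

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
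In case (i), Lemma \ref{lem:q} provides a vector $n$ with $\theta:=n\cdot q\not\equiv0$. We take $n=(1,0,0,0)$ if $q^0\not\equiv0$. Put $\Gamma(f)=n\cdot c(f)$.

In case (ii), take $n=(-3b^0,\vec b)$ and $\theta=(b\cdot L)(n\cdot L)\not\equiv0$. Put $\Gamma(f)=n\cdot d(f)$.

Choose $h$ as in Lemma \ref{lem:test}. By \eqref{eq:cubic}, the quantity
\[
\del_\lambda^3\Gamma(f+\lambda h)\big|_{\lambda=0}
\]
is non-zero at $f=0$. Both this quantity and $\Gamma$ are continuous in $f$. This follows from Proposition \ref{prop:exist}(a), combined in case (ii) with the energy estimate for $\Box_y\tilde w=-s\phi\widetilde N$. After decreasing $\eps$, the third derivative is thus non-zero throughout $\BB$. Since $\BB$ is convex, Rolle's theorem shows that $\Gamma$ has at most three zeros on each line parallel to $h$. So $\{\Gamma\neq0\}$ is generic.

It remains to verify the table when $\Gamma\neq0$. In case (ii) the leading term is
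\[
\frac{b\cdot d}{\sigma^2}+\frac{4(b\cdot x)(d\cdot x)}{\sigma^3}.
\]
In both cases the leading term is a non-zero homogeneous rational function. Its radiation field is $\frac14u^{-2}\,c\cdot L$ in case (i) and $\frac12u^{-3}(b\cdot L)(d\cdot L)$ in case (ii). This gives the first two columns.

For $r\le1$, formula \eqref{eq:taylor} gives in case (i)
\[
\psi=-c^0t^{-3}+\big(\vec c\cdot\vec x+\phi_2(1,\vec0\,)\big)t^{-4}+O(t^{-5}).
\]
If $q^0\not\equiv0$, then $c^0=-\Gamma\neq0$. If $q^0\equiv0$, then $c^0=0$ and $\vec c\neq0$. In case (ii), $\psi=(3b^0d^0+\vec b\cdot\vec d\,)t^{-4}+O(t^{-5})=\Gamma t^{-4}+O(t^{-5})$. This gives the last column.
\end{proof}

\section{Solutions with prescribed leading-order term}\label{sec:all}

We now prove Theorem \ref{thm:all}. Its converse assertion follows from $c_{total}=0$, Proposition \ref{prop:exist}(c), Lemma \ref{lem:lead} and \eqref{eq:taylor}.

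To treat both cases at once, let $\chi=\psi$ in case (i), and let $\chi=w$, as in \eqref{eq:w}, in case (ii). In both cases $\tilde\chi(0)=0$. Let $\mathcal J$ be the space of polynomials in $y$ of degree at most $k$ without constant term, modulo multiples of $s$. Let $j_k\tilde\chi\in\mathcal J$ be the class of the Taylor polynomial of $\tilde\chi$.

It suffices to show that every sufficiently small element of $\mathcal J$ equals $j_k\tilde\chi$ for some $f\in\BB$. Indeed, suppose that $j_k\tilde\chi$ is the class of $\kappa H$. The first non-zero Taylor term of $\tilde\chi$ is a wave polynomial, so it is not divisible by $s$. It therefore has degree $k$ and equals $\kappa H$. The theorem then follows from \eqref{eq:taylor}, together with Lemma \ref{lem:lead} in case (ii).

\smallskip
\emph{Step 1: Picard iterates.} For $h\in\XX_R$, let $\psi^{(j)}$ and $\chi^{(j)}$ be the coefficients of $\lambda^j$ in the Taylor expansions of $\psi$ and $\chi$ for the data $\lambda h$. They satisfy
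\begin{equation}\label{eq:iter}
\begin{gathered}
\Box\psi^{(1)}=0,\qquad\Box\psi^{(2)}=N(\psi^{(1)},\psi^{(1)}),\\
\Box\psi^{(3)}=N(\psi^{(1)},\psi^{(2)})+N(\psi^{(2)},\psi^{(1)}),\qquad
\Box w^{(3)}=-\psi^{(1)}N(\psi^{(1)},\psi^{(1)}),
\end{gathered}
\end{equation}
and $w^{(1)}=w^{(2)}=0$. All of them vanish for $u\le u_R$, so they extend by zero to solutions on $\{t>\hh(R)\}$. By Lemma \ref{lem:huygens}, $\psi^{(1)}$ and $\psi^{(2)}$ also vanish for $u\ge v_R$.

By \eqref{eq:cubic}, $\tilde\chi^{(3)}=\zeta(h)\cdot y+O(|y|^2)$, where $\zeta=c_3$ in case (i) and $\zeta=d_3$ in case (ii). For any $n\neq0$, the polynomial $n\cdot q$, respectively $(b\cdot L)(n\cdot L)$, is not identically zero. Lemma \ref{lem:test} thus shows that the vectors $\zeta(h)$ span $\RR^4$.

\smallskip
\emph{Step 2: Concentration at a point.} Let $o=(\hh(0),\vec0\,)$, and let $z$ be close to $o$ with $z^0<\hh(0)$. The future cone of $z$ then meets $\Sigma$ only in $\{r<R\}$. For small $\rho>0$, the functions
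\[
\psi^{(j)}_{z,\rho}(x)=\rho\,\psi^{(j)}\Big(\frac{x-z}\rho\Big),\qquad
w^{(3)}_{z,\rho}(x)=\rho^2w^{(3)}\Big(\frac{x-z}\rho\Big)
\]
solve \eqref{eq:iter} on $\MM$ with data in $\XX_R$. In particular they are conformally smooth. For $j=1,2$, the function $\psi^{(j)}_{z,\rho}$ is supported in the shell
\[
S_{z,\rho}=\{x:\ 0\le t-z^0-|\vec x-\vec z\,|\le\rho v_R\}.
\]

We have $\sigma(x-z)=\sigma(x)\,\Omega$, where $\Omega=1+2z\cdot y-s\,z\cdot z$. Near $y=0$ it follows that
\[
\tilde\chi^{(3)}_{z,\rho}(y)=\rho^{a}\,\Omega^{-1}\tilde\chi^{(3)}\big(\rho\,\Omega^{-1}(y-sz)\big),
\]
with $a=3$ in case (i) and $a=4$ in case (ii). Therefore, as $\rho\to0$,
\begin{equation}\label{eq:limit}
\rho^{-a-1}j_k\tilde\chi^{(3)}_{z,\rho}\longrightarrow\mathcal E(\zeta(h),z),\qquad
\mathcal E(\zeta,z):=\sum_{i=0}^{k-1}(i+1)(\zeta\cdot y)(-2z\cdot y)^i\in\mathcal J .
\end{equation}

\smallskip
\emph{Step 3: A basis of $\mathcal J$.} For small $\tau>0$, the curve
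\[
z(\tau)=o+\big(-\tau,\ \tau^{k+1},\ \tau^{(k+1)^2},\ \tau^{(k+1)^3}\big)
\]
is timelike. A non-zero polynomial in $z$ of degree at most $k$ restricts to a non-zero polynomial in $\tau$, because distinct monomials in $z-o$ give distinct powers of $\tau$.

Let $\Lambda\ne0$ be a linear functional on $\mathcal J$. The polynomials $(\zeta\cdot y)(z\cdot y)^i$ with $0\le i<k$ span $\mathcal J$, and the $\zeta(h)$ span $\RR^4$. So for some $h$ the polynomial $z\mapsto\Lambda\mathcal E(\zeta(h),z)$ is non-zero, and it vanishes at only finitely many points of the curve. By induction we can thus choose data $h_i$ and distinct points $z_i$ of the curve, for $1\le i\le\dim\mathcal J$, such that the $\mathcal E(\zeta(h_i),z_i)$ form a basis of $\mathcal J$.

Fix $\rho$ small, and let $\psi_i^{(j)}$, $\chi_i^{(3)}$ be the functions of Step 2 built from $h_i$ and $z_i$. By \eqref{eq:limit}, the classes $e_i=j_k\tilde\chi_i^{(3)}$ still form a basis. Since the points $z_i$ are timelike separated, the shells $S_{z_i,\rho}$ are pairwise disjoint for small $\rho$.

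\smallskip
\emph{Step 4: Superposition.} For small $\lambda=(\lambda_i)$, let $f_\lambda\in\BB$ be the data on $\Sigma$ of
\[
\psi^{\rm app}_\lambda=\sum_i\big(\lambda_i\psi_i^{(1)}+\lambda_i^2\psi_i^{(2)}+\lambda_i^3\psi_i^{(3)}\big).
\]
Because the shells are disjoint, $N(\psi_i^{(j)},\psi_{i'}^{(j')})=0$ whenever $i\neq i'$ and $j,j'\le2$. All other cross terms have degree at least $4$ in $\lambda$. So $\psi^{\rm app}_\lambda$ solves \eqref{eq:wave} up to terms of degree at least $4$. The exact solution with data $f_\lambda$ depends smoothly on $\lambda$. By uniqueness for the linear wave equation, applied degree by degree, its Taylor polynomial of degree $3$ in $\lambda$ is $\psi^{\rm app}_\lambda$.

In case (ii), the Taylor polynomial of degree $3$ of $w$ differs from $\sum_i\lambda_i^3w_i^{(3)}$ by a free wave with data in $\XX_R$. Such free waves vanish near $y=0$, as do $\psi_i^{(1)}$ and $\psi_i^{(2)}$. In both cases, therefore,
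\[
j_k\tilde\chi=\sum_i\lambda_i^3e_i+O(|\lambda|^4).
\]

Put $\mu_i=\lambda_i^3$. In the basis $(e_i)$, the right-hand side is $\mu+\mathcal R(\mu)$, where $\mathcal R$ is continuous and $\mathcal R(\mu)=O(|\mu|^{4/3})$. For small $\mu_*$, the map $\mu\mapsto\mu_*-\mathcal R(\mu)$ sends the closed ball of radius $2|\mu_*|$ to itself. By Brouwer's theorem it has a fixed point, which gives data $f_\lambda\in\BB$ with $j_k\tilde\chi=\mu_*$. This proves Theorem \ref{thm:all}. \qed

\end{document}
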